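\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ml}{m_{\tilde\ell}}
\newcommand{\mq}{m_{\tilde q}}
\begin{document}

\begin{center}
{\large\bf Radiative Masses for Two Generations\\ in the Minimal Supersymmetric Standard Model}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
If the Yukawa matrices of the minimal supersymmetric standard model have rank one and the trilinear terms share their chiral symmetries, two generations can get mass only from loops containing flavor changing scalar masses. This possibility is excluded for weak scale superpartners, and with heavy anarchic scalars the muon has been found to be typically ten times too light. We show that, at leading order, all nine charged fermion masses and the CKM matrix can nevertheless be obtained in a vacuum which outlives the universe. No new fields or flavor violating trilinear terms are needed. The scalar which carries most of each Yukawa coupling must instead be made very heavy. The parameters are found in closed form. The lifetime follows from a new lower bound on the bounce action, valid in every direction of field space and for arbitrary scalar mixing. With leading logarithms included, the lightest sleptons can lie at 100 TeV, where $B(\mu\to e\gamma)\simeq10^{-14}$. We also prove that no choice of slepton masses cancels the leading amplitude for this decay.
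\end{abstract}

\section{Introduction}

The most obvious feature of the fermion spectrum would be explained if only the third generation had Yukawa couplings and the other two became massive through loops. The minimal supersymmetric standard model (MSSM) already contains suitable loops, made of gauginos and scalars. Arkani-Hamed, Cheng and Hall \cite{ACH} asked how many generations, $K$, can get their mass in this way. They assumed minimal field content and trilinear terms with the same chiral symmetries as the Yukawa matrices, so that only the scalar masses break these symmetries. A symmetry argument then forbids $K=3$. For weak scale superpartners they excluded $K=2$ by flavor changing processes, and they built models with $K=1$.

Altmannshofer, Frugiuele and Harnik \cite{AFH} reopened the case $K=2$ by placing anarchic scalars at a PeV. Theirs is the work closest to ours. They obtained a qualitatively correct spectrum, but met an obstacle which does not weaken as the scale is raised: vacuum stability limits the trilinear couplings, and the muon typically comes out an order of magnitude too light. Its measured mass appeared only in the extreme tail of their scan, in which stability was tested by necessary conditions along fixed field directions. As remedies they proposed hard supersymmetry breaking or new gauge interactions. Other realistic theories with two radiative generations also give up one of the assumptions of \cite{ACH}. They use trilinear terms which break the chiral symmetries \cite{BFPT,CHNS}, or additional fields \cite{BSZ}.

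Here we show that $K=2$, the largest value allowed by symmetry, can be fully realistic with both assumptions kept. Suppose the scalar which carries most of a Yukawa coupling is very heavy. Its trilinear coupling can then be very large, and a small admixture passes part of it to the light scalars, with no super-GIM cancellation. The light scalars thus imitate the soft Yukawa couplings of \cite{BFPT}, although the underlying trilinear term is aligned with the Yukawa matrix. As in \cite{BFPT}, we ask only that the vacuum be long lived. It is known that heavy staus relax the stability bound on a flavor diagonal smuon coupling \cite{EHKY}. In our case there is no such coupling until the mixing creates it.

We work at leading order. By this we mean one-loop fermion masses and the classical bounce action, with the lifetime estimated in the usual semiclassical way. At this order we give an explicit solution with sleptons at $10^{12}$ GeV. When two leading logarithms are included, the solution extends down to 100 TeV. We do not claim that the required spectrum is natural.

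Section 2 gives the radiative masses for arbitrary scalar mass matrices. In section 3 we turn to the two constraints that matter, $\mu\to e\gamma$ and vacuum decay. Section 4 shows how to solve for the parameters given the masses and mixings, and section 5 applies this to the data. We conclude in section 6. The bound on the bounce action is proved in appendix A, and the numerical ingredients are collected in appendix B.

\section{General properties of two radiative generations}

We take one charge sector at a time. Let $h$ be the light Higgs doublet, and let $\phi_{L,R}$ be the partners of the fermions $f_{L,R}$. A rank one Yukawa matrix is specified by two unit vectors $n_L,n_R$ in flavor space. By assumption the trilinear term involves the same vectors:
\[
-{\cal L}\supset\Big[y_3\,h\,(\bar f_Ln_L)(n_R^\dagger f_R)+T\,h\,(\phi_L^\dagger n_L)(n_R^\dagger\phi_R)+{\rm h.c.}\Big]
+\phi_L^\dagger{\bf m}_L^2\phi_L+\phi_R^\dagger{\bf m}_R^2\phi_R .\tag{2.1}
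\]
Here $T=y_3(A+\mu\cot\beta)$ for up quarks and $T=y_3(A+\mu\tan\beta)$ otherwise. The matrices ${\bf m}^2_{L,R}$ are arbitrary positive matrices, with eigenvalues $x_{Li}$ and $x_{Ri}$. The up and down sectors share ${\bf m}_L^2$, but their vectors $n_L$ may differ. All superpartners are far above the weak scale, so one insertion of $h$ is enough.

Following \cite{AFH}, we leave the gaugino loop as an integral over $t=k_E^2$. Up to a sign which can be absorbed in $T$, it adds to the Yukawa matrix
\[
\Delta=\kappa MT\int_0^\infty\frac{t\,dt}{t+M^2}\;G_L(t)\,n_Ln_R^\dagger\,G_R(t),\qquad G(t)=(t+{\bf m}^2)^{-1}.\tag{2.2}
\]
For quarks $M$ is the gluino mass and $\kappa=g_s^2/6\pi^2$. For leptons $M$ is the bino mass and $\kappa=g'^2/16\pi^2$. Higgsino graphs and wave function corrections have the form $n_Lu^\dagger$ or $un_R^\dagger$ for some vector $u$. At one loop the light Yukawa couplings $y_1\le y_2$ are therefore the singular values of the $2\times2$ block
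\[
B=P_L\,\Delta\,P_R,\qquad P=1-nn^\dagger .\tag{2.3}
\]

Their product can be found without expanding in mass insertions. Define
\[
d\nu=\frac{t\,dt}{(t+M^2)\prod_i(t+x_{Li})(t+x_{Ri})},\qquad \nu_j=\int_0^\infty t^j\,d\nu .\tag{2.4}
\]
Since $B$ is an integral of rank one matrices, $\det B$ is half of a double integral over $t$ and $t'$. Each chirality contributes the area spanned by $PG(t)n$ and $PG(t')n$, which is $\det[n,G(t)n,G(t')n]$. In the scalar mass basis this is a Vandermonde determinant, equal up to a constant phase to
\[
\frac{(t-t')\,\Gamma}{\prod_i(t+x_i)(t'+x_i)},\qquad \Gamma=|n_1n_2n_3|\prod_{i<j}|x_i-x_j| .\tag{2.5}
\]
Hence
\[
y_1y_2=|\kappa MT|^2\,\Gamma_L\Gamma_R\,(\nu_0\nu_2-\nu_1^2).\tag{2.6}
\]
The last factor is strictly positive. For $MT\ne0$, both generations therefore become massive exactly when, for each chirality, the three scalars are non-degenerate and all overlap with $n$.

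As a check, use the basis of \cite{ACH}, in which $n=(0,0,1)$ and $m^2_{13}=0$. Then $\Gamma=|m_{12}^2||m_{23}^2|^2$. If all masses are close to $M=1$, we have $(\nu_0,\nu_1,\nu_2)=(\frac1{30},\frac1{60},\frac1{60})$ and $y_2=|\kappa T\delta^L_{23}\delta^R_{23}|/12$. This gives $y_1/y_2=|\delta^L_{12}\delta^R_{12}|/25$, the estimate of \cite{ACH}.

\section{Phenomenological constraints}

\noindent--$\mu\to e\gamma$: The argument of \cite{ACH} used nearly degenerate scalars, and one might hope that some other spectrum aligns the dipole matrix with the mass matrix. This never happens. Write the dipole interaction as $\frac e2D_{ij}\,\bar f_{Li}\sigma^{\mu\nu}f_{Rj}F_{\mu\nu}+{\rm h.c.}$, so that
\[
B(\mu\to e\gamma)=\frac{48\pi^3\alpha}{G_F^2m_\mu^2}\left(|D_{e\mu}|^2+|D_{\mu e}|^2\right).\tag{3.1}
\]
The usual bino dipole function for a scalar of squared mass $x$ can be written as
\[
\int_0^1\frac{u(1-u)\,du}{ux+(1-u)M^2}=\int_0^\infty\frac{t\,dt}{t+M^2}\,\frac{w(t)}{t+x},\qquad w(t)=\frac{M^2}{(t+M^2)^2}.\tag{3.2}
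\]
Thus $D$ is obtained from the radiative mass matrix by inserting the decreasing weight $w(t)$ in (2.2). At one loop no other graph contributes to the light block.

Return to the basis with $m_{13}^2=0$, and choose phases so that $m_{12}^2$ and $m_{23}^2$ are negative. By (2.6), neither vanishes if the electron is massive. Inverting $t+{\bf m}^2$ gives
\[
B\propto\int d\nu\;v_L(t)\,v_R(t)^T,\qquad v(t)=\big(\,|m_{12}^2|,\ t+m_{11}^2\,\big)^T .\tag{3.3}
\]
All entries of this integral are positive. By the Perron--Frobenius theorem the muon, of either chirality, is a vector $(s,c)$ with $s,c>0$, and the electron is $(c,-s)$. The muon component $v_\mu(t)$ is then positive for all $t\ge0$, while the electron component has the form $s(t_0-t)$. The condition $B_{e\mu}=0$ reads $\int d\nu\,(t_0-t)\,v_{R\mu}=0$, which also shows that $t_0>0$. Subtracting $w(t_0)$ times this condition, we find
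\[
D_{e\mu}\propto\int d\nu\,\big[w(t)-w(t_0)\big](t_0-t)\,v_{R\mu}(t)>0 .\tag{3.4}
\]
The same holds for $D_{\mu e}$. Neither amplitude can be tuned to zero, and we shall suppress them by making the sleptons heavy.

\medskip\noindent--Vacuum decay: The masses (2.2) do not change when all soft terms are scaled together, and neither does the bounce action. This constraint therefore cannot be avoided by decoupling. Let $H$ be the second Higgs doublet. Neglecting the weak scale, the full MSSM potential is
\[
V=\sum_{X=Q,U,D,L,E}\phi_X^\dagger{\bf m}_X^2\phi_X+m_A^2|H|^2+V_3+V_4 .\tag{3.5}
\]
The cubic part consists of the three trilinear terms in (2.1), with couplings $T_f$ $(f=u,d,e)$, and of similar terms with $H$ in place of $h$ and couplings $T_f'$. Of the quartic part we assume only that $V_4\ge\lambda|h|^4$ with $\lambda\ge0$. At tree level $V_4$ is a sum of squares, so $\lambda=0$ is always permitted.

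For each side of each trilinear term, define an effective scalar mass $\bar m$ by
\[
\frac1{\bar m^4}=6\int_0^\infty t\,\gamma(t)^4\,dt,\qquad \gamma(t)=n^\dagger G(t)\,n .\tag{3.6}
\]
Without mixing, $\bar m$ is just the mass of the third generation scalar. Now set
\[
a_f=\frac{|T_f|}{\sqrt{\bar m_L\bar m_R}},\qquad a=\max\Big(a_e,\sqrt{a_u^2+a_d^2}\Big),\qquad \eta=\frac{\max_f|T_f'|^2}{2m_A^2}.\tag{3.7}
\]
In appendix A we prove that \emph{every non-trivial solution of the Euclidean scalar field equations with finite action obeys}
\[
\frac1S\;\le\;\frac1{S_0\,\big(1+3\lambda S_0/32\pi^2\big)}+\frac{3\eta}{8\pi^2},\qquad S_0=\frac{3125\,\pi^2}{54\,a^2}>\frac{571}{a^2}.\tag{3.8}
\]
No tunneling path has to be guessed. Lower bounds on multi-field bounce actions were given earlier in \cite{ALP,ST}. For one pair of degenerate scalars with $V_4=0$, the bound of \cite{ST} is $384/a^2$, which would not be enough for our purpose.

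The decay rate per volume is of order $m^4e^{-S}$, where $1/m$ is the size of the bounce \cite{Coleman}. We adopt the standard requirement
\[
S>S_c=4\ln(m/H_0),\qquad H_0=1.44\times10^{-42}\ {\rm GeV}.\tag{3.9}
\]

The same quantity $a_f$ limits the radiative masses. Apply the triangle inequality for the trace norm to (2.2), use $|Gn|^2=-d\gamma/dt$ and the Cauchy--Schwarz inequality, and integrate by parts. The result is $y_1+y_2\le\kappa|T|\sqrt{F_LF_R}$, where by H\"older's inequality
\[
F=\int_0^\infty\frac{M^3\gamma(t)\,dt}{(t+M^2)^2}\le\Big(\int_0^\infty t\gamma^4dt\Big)^{1/4}\Big(\int_0^\infty\frac{u^{-1/3}du}{(1+u)^{8/3}}\Big)^{3/4}=\frac{(9/10)^{3/4}}{6^{1/4}\,\bar m}.
\]
For any spectrum, therefore,
\[
y_1+y_2<0.591\,\kappa\,a_f .\tag{3.10}
\]
With nearly degenerate superpartners, the coefficient $0.591$ is replaced by $|\delta_{23}^L\delta_{23}^R|/12$. This loss is the origin of the muon problem. Since $y_\mu/\kappa$ is between $0.5$ and $0.7$ and (3.8) allows $a\simeq1.1$, we need a spectrum that comes close to saturating (3.10).

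\section{Guidelines for choosing the scalar masses}

Work in the scalar mass basis. Give the third scalar of each chirality a very large mass $\Lambda$, and let it carry most of the Yukawa coupling:
\[
n_L=\big(\theta_1,\theta_2,\sqrt{1-|\theta|^2}\big),\qquad n_R=\big(\theta_1',\theta_2',\sqrt{1-|\theta'|^2}\big),\qquad|\theta|,|\theta'|\ll1.\tag{4.1}
\]
A basis orthogonal to $n_L$ is given by the first two columns of the unitary matrix
\[
R(\theta)=\begin{pmatrix}(1-\theta\theta^\dagger)^{1/2}&\theta\\-\theta^\dagger&\sqrt{1-|\theta|^2}\end{pmatrix},\tag{4.2}
\]
and similarly on the right. Because $Pn=0$, we may subtract $1/(t+\Lambda^2)$ from each $G$ in (2.3). This gives, exactly,
\[
B=(1-\theta\theta^\dagger)^{1/2}\,\hat B\,(1-\theta'\theta'^\dagger)^{1/2},\qquad
\hat B_{ij}=\kappa MT\,\theta_i\,(I_{ij}-I_{i3}-I_{3j}+I_{33})\,\theta_j'^*,\tag{4.3}
\]
\[
I_{ij}=\int_0^\infty\frac{t\,dt}{(t+M^2)(t+x_{Li})(t+x_{Rj})}.\tag{4.4}
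\]
For large $\Lambda$ the last three integrals in (4.3) drop out, and with them the super-GIM cancellation. If the second scalar is the lightest, with mass $m$, then $1/\bar m\simeq|\theta_2|^2/m$. Both $y_2/\kappa$ and $a_f$ are now controlled by the single combination $T\theta_2\theta_2'/m$, so the small angles cost nothing.

We now solve for the parameters, taking equal left and right spectra and setting $B=\hat B$ for the moment. A real matrix with non-zero entries can be written as $\kappa MT\theta_iI_{ij}\theta_j'^*$ if and only if
\[
B_{12}B_{21}=\rho\,B_{11}B_{22},\qquad\rho=\frac{I_{12}^2}{I_{11}I_{22}}<1 .\tag{4.5}
\]
The parameters are then
\[
k\equiv\frac{\theta_1}{\theta_2}=\frac{I_{22}B_{12}}{I_{12}B_{22}},\qquad
k'\equiv\frac{\theta_1'}{\theta_2'}=\frac{I_{22}B_{21}}{I_{12}B_{22}},\qquad
T\theta_2\theta_2'^*=\frac{B_{22}}{\kappa MI_{22}} .\tag{4.6}
\]
Let $O(\varphi)=\left(\begin{smallmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{smallmatrix}\right)$, and put $\epsilon=y_1/y_2$, $p=\tan\varphi$ and $p'=\tan\varphi'$. The matrix with the desired singular values is
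\[
B=y_2\,O(\varphi)\begin{pmatrix}\epsilon&0\\0&1\end{pmatrix}O(\varphi')^T
=y_2\cos\varphi\cos\varphi'\begin{pmatrix}\epsilon+pp'&p-\epsilon p'\\p'-\epsilon p&1+\epsilon pp'\end{pmatrix},\tag{4.7}
\]
and (4.5) becomes
\[
\epsilon(1+\rho p^2)\,p'^2-(1-\rho)(1+\epsilon^2)\,p\,p'+\epsilon(\rho+p^2)=0 .\tag{4.8}
\]
Thus both masses and the left-handed angle may be prescribed, provided this quadratic for $p'$ has a real root.

The values of $\theta_2$ and $\theta_2'$ are still free, since only their product with $T$ has been fixed. This freedom supplies the rest of the CKM matrix. The left-handed quark mass eigenstates are the columns of $U_f=R(\theta^f)\,{\rm diag}(O(\varphi_f),1)$. To first order in $\theta$, the matrix $V=U_u^\dagger U_d$ has
\[
V_{us}=\sin(\varphi_d-\varphi_u),\qquad
\begin{pmatrix}\omega_1\\ \omega_2\end{pmatrix}\equiv O(\varphi_u)\begin{pmatrix}V_{ub}\\V_{cb}\end{pmatrix}=\theta_2^d\begin{pmatrix}k_d\\1\end{pmatrix}-\theta_2^u\begin{pmatrix}k_u\\1\end{pmatrix}.\tag{4.9}
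\]
Whenever $k_u\neq k_d$, any complex $V_{ub}$ and $V_{cb}$ are obtained from
\[
\theta_2^d=\frac{\omega_1-k_u\omega_2}{k_d-k_u},\qquad\theta_2^u=\theta_2^d-\omega_2 .\tag{4.10}
\]
The Cabibbo angle is radiative. The size of $V_{cb}$ is set by the tree level angle between $n_L^u$ and $n_L^d$. The $CP$ violating phase comes from the orientation of these vectors relative to the squark mass eigenstates.

\section{A realistic model}

\subsection{Masses and mixings}

In each of the five scalar multiplets we take masses $(10m,\,m,\,\Lambda)$, and we give the corresponding gaugino the mass $M=2m$. Here $m=\ml$ for sleptons and $m=\mq$ for squarks, with
\[
\ml=10^5\ {\rm GeV},\quad\mq=10^6\ {\rm GeV},\quad\Lambda=10^9\ {\rm GeV},\quad m_A=3\times10^{10}\ {\rm GeV}.\tag{5.1}
\]
The wino and higgsinos lie near $\ml$, and $\tan\beta\simeq1$, so that $|T_f'|\simeq|T_f|$. The gaugino masses, $\mu$ and the $T_f$ are real. In units of $1/m^2$ the integrals (4.4) are
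\[
I_{22}=0.28280,\qquad I_{12}=0.029201,\qquad I_{11}=0.0090196,\qquad\rho=0.3343 .\tag{5.2}
\]

The running couplings are taken from \cite{HZ}. At $10^5$ GeV they are $y_\mu=6.037\times10^{-4}$ and $g'=0.3722$. Interpolating to $10^6$ GeV gives $y_c=2.3\times10^{-3}$, $y_s=2.0\times10^{-4}$ and $g_s=0.81$. At that scale we use $V_{us}=0.225$, $V_{cb}=0.044$ and $V_{ub}=0.0039\,e^{-1.15i}$. The heavy scalars increase the lepton loop factor to $\kappa=\zeta g'^2/16\pi^2$ with $\zeta=1.06$, as explained in appendix B.

For the leptons we choose $p=p'$ and $\theta_2=\theta_2'=0.05$. For the quarks we choose $p_d=0.2$, which fixes $p_u$ through (4.9), and we take the smaller root of (4.8). We set $|\theta_2'|=0.05$, with the same phase as $\theta_2$. Table 1 then follows from (4.6)--(4.10). The third generation masses are fitted by the three couplings $y_3$. The $A$ parameters $T/y_3$ all lie within about a factor of ten of $\Lambda$.

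\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
&leptons&up quarks&down quarks\\\hline
$\epsilon$ (input)&$0.00475$&$0.0020$&$0.050$\\
$p$&$0.0492$&$-0.0296$&$0.200$\\
$p'$&$0.0492$&$-0.0342$&$0.149$\\
$k$&$0.474$&$-0.286$&$1.86$\\
$k'$&$0.474$&$-0.331$&$1.34$\\
$\theta_2$&$0.05$&$-0.0380-0.0016i$&$0.0060-0.0017i$\\
$T|\theta_2\theta_2'|/m$&$1.15$&$0.367$&$0.0310$\\
$T$ (GeV)&$4.6\times10^7$&$1.9\times10^8$&$1.0\times10^8$\\
$a_f$&$<1.17$&$<0.58$&$<0.21$\\\hline
\end{tabular}

\medskip{\bf Table 1}: Parameters giving the six light masses and the CKM matrix. The last row is derived in appendix B.
\end{center}

The terms dropped in section 4 are small. The factors $(1-\theta\theta^\dagger)^{1/2}$ change the masses by less than 1\%, as does the bino loop in the quark sector. Finite $\Lambda$ changes the integrals by about 0.2\% or less. The largest effect is a radiative tilt of $b_L$ by roughly $\theta_2'y_s/y_b\simeq10^{-3}$, which moves $V_{cb}$ and $V_{ub}$ by less than 10\%. Since $\rho$ is far from one, the first generation masses involve no delicate cancellation.

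Such corrections can be absorbed. Our solution is a continuous function of the ten target values $z$ near the measured point $z_0$. Suppose the corrected theory returns $z+\delta(z)$, where $z_0-\delta(z)$ stays in a small box about $z_0$ whenever $z$ does. By Brouwer's theorem the map $z\mapsto z_0-\delta(z)$ has a fixed point, and there the data are reproduced exactly.

\subsection{The vacuum and flavor changing processes}

Table 1 shows that $a=a_e$. Appendix B gives
\[
a_e\le1.80\,y_\mu/\kappa ,\tag{5.3}
\]
so the spectrum comes within about 6\% of the limit (3.10). We also have $\eta<3\times10^{-5}$, which lowers the bound on $S$ by less than one unit. A bounce involving only squarks and Higgs fields has $S>1400$. The relevant scale in (3.9) is therefore $\ml$.

We evaluate (3.8) in two cases. In the first, all masses in (5.1) are multiplied by $10^7$, and no logarithmic improvement is used. From \cite{HZ}, $y_\mu=5.860\times10^{-4}$ and $g'=0.4148$ at $10^{12}$ GeV. The quark combination in (3.7) rises to about $0.8$ and remains below $a_e$. In the second case we keep (5.1) and include two leading logarithms, namely $\zeta$ and the Higgs quartic coupling induced by the stops. For the latter we use the conservative value $\lambda=0.03$ of appendix B.

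\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\ml$ (GeV)&$\zeta$&$\lambda$&$a$&$S_0$&$S$&$S_c$\\\hline
$10^{12}$&$1$&$0$&$<0.97$&$>607$&$>606$&$496$\\
$10^{5}$&$1.06$&$0.03$&$<1.17$&$>417$&$>466$&$431$\\\hline
\end{tabular}

\medskip{\bf Table 2}: Lower bounds on the bounce action, and the values required by (3.9).
\end{center}

In both cases the vacuum is long lived. The first row establishes this at fixed order, for the tree level potential. The second row depends on the leading logarithm approximation, without which our bound would be inconclusive at that scale. The lepton trilinear coupling could be raised by 10\% in the first row, and by 3\% in the second, before the bound reaches $S_c$.

These margins understate the true ones, since we have discarded all $D$ terms. For comparison, the numerical bounce calculation of \cite{EHKY}, made at the weak scale and large $\tan\beta$, allows $a\simeq1.55$ for degenerate smuons well above $M_Z$. With $\lambda=0.13$ and $S_c=400$, our bound would certify $a\le1.39$ in that setting.

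The dipole matrix in the scalar mass basis is $\langle h\rangle B_{ij}J_{ij}/I_{ij}$, where $J_{ij}$ is the integral (4.4) with $w(t)$ inserted. Rotating by $O(\varphi)$ gives $|D_{e\mu}|=|D_{\mu e}|=2.64\times10^{-3}\,m_\mu/\ml^2$. Before QED running,
\[
B(\mu\to e\gamma)=1.1\times10^{-14}\left(\frac{100\ {\rm TeV}}{\ml}\right)^4 .\tag{5.4}
\]
The present limit, $1.5\times10^{-13}$ \cite{MEG}, requires $\ml\gtrsim50$ TeV for this spectrum. All lepton parameters are real, so there is no one-loop electron dipole moment.

For the quarks, kaon mixing is the strongest constraint, and even anarchic squarks can satisfy it at about a PeV \cite{AFH}. Our squarks are at or above that mass. Their 1--2 mixing angles are at most $0.2$, and to leading order they are real in the convention where $V_{us}$ is real.

\section{Conclusions}

Minimal field content and aligned trilinear terms do not restrict radiative masses to a single generation. If the scalars which carry the Yukawa couplings are much heavier than the rest, one gaugino loop in each sector gives the masses of $e$, $\mu$, $u$, $c$, $d$ and $s$. The Cabibbo angle is generated as well, and the remaining CKM parameters can be fitted. The muon mass, which was the obstacle for anarchic scalars, is compatible with a long lived vacuum.

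Three results used along the way hold for arbitrary scalar masses: the formula (2.6) for $y_1y_2$, the absence of cancellations in $\mu\to e\gamma$, and the bound (3.8) on the bounce action. The last can be applied to the MSSM whenever the third generation trilinear terms dominate.

Several things have not been shown. The model accommodates the data rather than predicting them, and its light scalar masses are finely tuned against corrections from the heavy ones. We have not computed the non-logarithmic two-loop corrections to the muon mass or the fluctuation determinant of the bounce. These matter most for the 100 TeV solution, whose certified margin is small. We have also not fitted the Higgs mass, which depends on $\Lambda$ and $\tan\beta$, nor studied the cosmological history of the vacuum. Finding a flavor symmetry which makes the scalars aligned with the Yukawa couplings heavy remains an open problem.

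\section*{Appendix A}

Here we prove (3.8). We use two sharp inequalities on $\mathbb R^4$. The first is Sobolev's \cite{Talenti}: for $f$ vanishing at infinity,
\[
\int|\partial f|^2\ge C_S\|f\|_4^2,\qquad C_S^2=\frac{32\pi^2}3 .\tag{A.1}
\]
The second is the Babenko--Beckner inequality \cite{Beckner}. With the measure $d^4k/(2\pi)^4$ in momentum space,
\[
\|f\|_{8/3}\le C_B\|\hat f\|_{8/5},\qquad C_B^4=\Big(\frac85\Big)^5\Big(\frac38\Big)^3=\frac{1728}{3125}.\tag{A.2}
\]
The idea of combining (A.2) with H\"older's inequality to estimate interpolation constants appears in \cite{Nasibov}.

Consider one multiplet $X$ in its mass basis. Let $\psi_i=|\phi_i|$ be the gauge invariant modulus of the $i$th scalar, and define
\[
{\cal K}_X=\sum_i\int|\partial\phi_i|^2,\qquad{\cal P}_X=\sum_ix_i\int|\phi_i|^2,\qquad f=\sum_i|n_i|\,\psi_i .
\]
Then $|n^\dagger\phi|\le f$ and $|\partial\psi_i|\le|\partial\phi_i|$. For any $s>0$, the Cauchy--Schwarz inequality in flavor space gives
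\[
|\hat f(k)|^2\le\gamma(sk^2)\sum_i(sk^2+x_i)\,|\hat\psi_i(k)|^2 .\tag{A.3}
\]
The integral of the sum on the right is at most $s{\cal K}_X+{\cal P}_X$. By (3.6), the $L^4$ norm of $\gamma(sk^2)$ is $s^{-1/2}(96\pi^2)^{-1/4}/\bar m$. Insert (A.3) in (A.2), apply H\"older's inequality with $\frac58=\frac18+\frac12$, and choose $s={\cal P}_X/{\cal K}_X$. This gives
\[
\|f\|_{8/3}^2\le\frac{2\,\xi_X^2}{C\,\bar m},\qquad \xi_X=({\cal K}_X{\cal P}_X)^{1/4},\qquad C=\frac{(96\pi^2)^{1/4}}{C_B^2}.\tag{A.4}
\]
Note that $C^2C_S=3125\pi^2/54=a^2S_0$.

Each trilinear term containing $h$ is bounded in magnitude by $2|T_f||h|f_Lf_R$. By H\"older's inequality with $\frac14+\frac38+\frac38=1$, the integral of their sum is at most
\[
\frac4C\|h\|_4\Big[a_e\xi_L\xi_E+\xi_Q(a_u\xi_U+a_d\xi_D)\Big]\le\frac{2a}C\|h\|_4\sum_X\xi_X^2\le\frac{2a}C\|h\|_4\sqrt{{\cal K}_s{\cal P}_s},\tag{A.5}
\]
where ${\cal K}_s=\sum_X{\cal K}_X$ and ${\cal P}_s=\sum_X{\cal P}_X$. Setting $u=C_S\|h\|_4^2$, we see that the last expression is at most ${\cal P}_s+u{\cal K}_s/S_0$.

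Next let $|\phi|^2$ be the sum of the squared moduli of all squarks and sleptons. The trilinear terms containing $H$ are bounded by $\sqrt2\,\max|T_f'|\,|H||\phi|^2$. Together with $m_A^2|H|^2$ they are therefore at least $-\eta|\phi|^4$. By (A.1), $\int|\phi|^4\le{\cal K}_s^2/C_S^2$.

Let ${\cal K}$ be the total gradient term and ${\cal U}=\int V$, so that $S={\cal K}+{\cal U}$. Applying (A.1) to $|h|$ gives ${\cal K}_s\le{\cal K}-u$. Collecting these estimates and minimizing over $u$,
\[
{\cal U}\ge-\frac{u({\cal K}-u)}{S_0}+\frac{\lambda u^2-\eta{\cal K}^2}{C_S^2}
\ge-{\cal K}^2\left[\frac1{4S_0(1+\lambda S_0/C_S^2)}+\frac\eta{C_S^2}\right].\tag{A.6}
\]
A solution is stationary under dilatations. In four dimensions this requires ${\cal U}=-{\cal K}/2$, and hence ${\cal K}=2S$. Substituting in (A.6) and dividing by $S^2$ gives (3.8).

\section*{Appendix B}

We first record the loop integrals. For distinct arguments, (4.4) is
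\[
I(x,y,z)=\frac{xy\ln(x/y)+yz\ln(y/z)+zx\ln(z/x)}{(x-y)(y-z)(x-z)},\qquad z=M^2 ,\tag{B.1}
\]
and $I(x,x,z)=[x-z-z\ln(x/z)]/(x-z)^2$. Putting $x_1=100$, $x_2=1$ and $z=4$ gives (5.2). The function (3.2) is
\[
d(x)=\frac{x^2-z^2-2xz\ln(x/z)}{2(x-z)^3},\qquad J_{ij}=-\frac{d(x_i)-d(x_j)}{x_i-x_j},\tag{B.2}
\]
with a derivative understood for $i=j$. In units of $1/m^4$ we find $J_{22}=0.02187$, $J_{12}=6.89\times10^{-4}$ and $J_{11}=3.69\times10^{-5}$.

To bound $a_f$, set $m=1$ and write $\|F\|=(6\int tF^4dt)^{1/4}$, so that $\|1/(t+x)\|=1/\sqrt x$. For our spectrum,
\[
\frac{\gamma(t)}{|\theta_2|^2}\le\frac1{t+1}+r(t),\qquad r(t)=\frac{k^2}{t+100}+\frac{|\theta_2|^{-2}}{t+\Lambda^2},\qquad\|r\|\le\sigma\equiv\frac{k^2}{10}+\frac1{\Lambda|\theta_2|^2}.\tag{B.3}
\]
Hence $a_f=|T\theta_2\theta_2'|\sqrt{N_LN_R}$, where $N=\|\gamma\|/|\theta_2|^2\le1+\sigma$. For the quarks $\Lambda=10^3$. The factors $(N_L,N_R)$ are then at most $(1.70,1.42)$ in the up sector and $(28,1.58)$ in the down sector, which gives the entries of Table 1.

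For the leptons we need slightly more care. Expand the fourth power of (B.3), use $r(t)\le r(0)$ in the term linear in $r$, and use H\"older's inequality in the others:
\[
N^4\le1+12\,r(0)+6\sigma^2+4\sigma^3+\sigma^4 .\tag{B.4}
\]
With $\Lambda=10^4$ we have $r(0)=0.00225$ and $\sigma=0.0625$, so $N\le1.013$. Equation (4.7) gives $B_{22}=0.9976\,y_\mu$. The square roots in (4.3) raise the required coupling by at most $(1-|\theta|^2)^{-1}=1.0031$. Since $MI_{22}=0.5656$,
\[
a_e\le\frac{0.9976\times1.0031\times1.013}{0.5656}\,\frac{y_\mu}\kappa<1.80\,\frac{y_\mu}\kappa .\tag{B.5}
\]

Finally we derive the two leading logarithms used in the second row of Table 2. In the electroweak sector, the only fields removed above $\ml$ are scalars. Removing a complex scalar of hypercharge $Y$ lowers the one-loop coefficient for the gauge coupling by $Y^2/3$, and that for the bino coupling by $Y^2$. The bino coupling therefore exceeds $g'$ at low energy. This is the super-oblique correction of \cite{CFP}, which was applied to the smuon loop in \cite{EHKY}. With two bino vertices,
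\[
\ln\zeta=\frac{g'^2}{12\pi^2}\sum_sY_s^2\ln\frac{m_s}{\ml}.\tag{B.6}
\]
The third generation scalars contribute $30.7$ to the sum. The doublet $H$ contributes $6.3$, the other squarks $12.7$, and the sleptons of mass $10\ml$ contribute $3.5$. This gives $\zeta=1.064$.

The one-loop potential shows that removing scalars also changes $V_4$, relative to its supersymmetric form, by
\[
\delta V_4=\frac1{32\pi^2}\int d\ln Q\;\Big[{\rm tr}\,({\cal M}^2)^2-{\rm tr}\,(\Pi{\cal M}^2\Pi)^2\Big].\tag{B.7}
\]
Here ${\cal M}^2$ is the matrix of second derivatives of $V_4$ with respect to the real scalar fields, and $\Pi$ projects on those lighter than $Q$. The bracket is a sum of squares of matrix elements, so it is non-negative in every field direction.

The diagonal stop entries contribute $(3/8\pi^2)|h|^4\int y_t^4\,d\ln Q$ to (B.7). Their cross terms with the $D$ terms are absorbed by completing the square in the tree level potential, at a cost of second order in the logarithms. Keep only the range from $10^5$ to $10^8$ GeV, and use the smallest value of $y_t$ in that range, $0.589$ \cite{HZ}. This already gives $\lambda=0.032$. For $\tan\beta=1$ the tree level Higgs quartic coupling vanishes, and the measured Higgs mass corresponds to $\lambda=0.050$ at $10^5$ GeV \cite{HZ}. That value would raise the bound in the second row of Table 2 to about 500.

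\end{document}
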